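\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{times, enumitem, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\title[Dissipation without Spontaneous Stochasticity]{Anomalous Dissipation without Spontaneous Stochasticity and the Time-Asymmetry of Richardson Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth solutions of the forced $3d$ Navier-Stokes equations which dissipate a fixed amount of energy in the inviscid limit, while their Lagrangian trajectories converge to a deterministic flow. The solutions are uniformly bounded, share one smooth initial datum and converge strongly. The forces converge in $C_tL^r_x$ for every finite $r$ and may be taken arbitrarily small. No passive scalar dissipates anomalously in these flows. Thus the zeroth law does not imply spontaneous stochasticity. In a variant of the construction the cascade is direct, particle pairs obey Richardson's $t^3$ law forward in time, and they do not separate at all backward in time. Hence the link between cascade direction and time-asymmetry conjectured by Eyink and Drivas, which Drivas proved for short times, can fail in the Richardson regime. The pressure is the only obstruction. For any velocity component on which the net force is uniformly integrable, we show that the backward Richardson constant is $4/3$ and that the forward one is at most $4/3$, with strict inequality under Kolmogorov scaling.
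\end{abstract}

\maketitle

\section{Introduction}

Two empirical laws describe much of $3d$ turbulence at high Reynolds number. The first is Eulerian. For solutions of the Navier-Stokes equations
\be\label{NS}
\partial_t u^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu,\qquad \nabla\cdot u^\nu=0,
\ee
the mean dissipation rate $\nu\langle|\nabla u^\nu|^2\rangle$ tends to a limit $\ve>0$ as $\nu\to0$. This is the \emph{zeroth law} \cite{K41,O49}. The second is Lagrangian. According to Richardson \cite{R26}, the mean-squared distance between two nearby particles grows like $g\ve\tau^3$ in time $\tau$, whatever their initial distance. At infinite Reynolds number this means that particles released from one point follow different paths. The effect was identified in the Kraichnan model \cite{BGK98} and is called \emph{spontaneous stochasticity}. Richardson laws have recently been proved for some prescribed velocity fields \cite{HR25,FM26}.

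The two laws are commonly regarded as aspects of one phenomenon. Gaw\k{e}dzki and Vergassola \cite{GV00} proposed that non-unique trajectories are responsible for the dissipative anomaly and for the direct cascade. For scalars this is a theorem: Drivas and Eyink \cite{DE17} showed that anomalous scalar dissipation requires spontaneous stochasticity backward in time. Backward stochasticity also accompanies the dissipation in Burgers shocks \cite{ED15}, and in the Navier-Stokes examples of \cite{BDL23,BCCDS24}, where the dissipating velocity component is a passive scalar. To our knowledge it has remained open whether the same must be true of every dissipative inviscid limit of \eqref{NS}. See \cite{E24} for a review.

A finer conjecture concerns the direction of time. Pairs are observed to separate faster backward than forward in $3d$ \cite{SYB05,BLMO06}, and faster forward than backward in the $2d$ inverse cascade \cite{FV09}. Eyink and Drivas \cite{ED15} suggested that this asymmetry is tied in general to the direction of the cascade. Following Jucha et al.\ \cite{J14}, Drivas \cite{D19} proved such a relation for particles in the filtered velocity, at times short compared with the turnover time of their separation. He did so for every family of solutions which converges strongly in $L^3$ and whose forces are bounded in $L^\infty_tL^2_x$. The conjecture itself concerns the opposite regime, in which the initial separation has been forgotten.

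To state these questions precisely, let $u^\nu$ be smooth on $\T^3\times[0,1]$, where $\T=\mathbb R/\mathbb Z$. Consider a tracer with diffusivity $\kappa\ge0$,
\be\label{tracer}
\rmd X_t=u^\nu(X_t,t)\,\rmd t+\sqrt{2\kappa}\,\rmd B_t,\qquad X_0\ \text{uniformly distributed on }\T^3.
\ee
Every $X_t$ is uniformly distributed. Given $X_t$, the future and the past of the path are the forward and the backward tracer released from that point. We say that $X_{t'}$ is \emph{determined by} $X_t$ if there is a Borel map $G$, independent of $\nu$ and $\kappa$, such that
\be\label{det}
\E\dist\big(X_{t'},G(X_t)\big)\to0\qquad\text{as }\nu,\kappa\to0\text{ in any manner}.
\ee
This excludes spontaneous stochasticity from time $t$ to time $t'$. For $\kappa=0$ it says that the flow maps converge in $L^1$, so that pairs with vanishing initial separation stay together.

For Richardson's law we take $\kappa=\nu$, as in \cite{ED15,BD14}. Fix a weight $0\le\varphi\in C_c(0,1)$ with integral one, and set
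\be\label{Ddef}
D^\nu_\pm(\tau):=2\int\varphi(t)\,\E\Var\big(X_{t\pm\tau}-X_t\,\big|\,X_t\big)\,\rmd t,
\qquad
\ve:=\lim_{\nu\to0}\int\varphi(t)\,\nu\|\nabla u^\nu(t)\|_2^2\,\rmd t .
\ee
Increments of $X$ are taken in $\mathbb R^3$. Thus $D^\nu_\pm$ is the mean-squared distance between two independent tracers released from the same point. When $\ve>0$, we say that \emph{Richardson's law holds with constant $g_\pm$} if
\[
\lim_{\tau\to0}\limsup_{\nu\to0}\left|\frac{D_\pm^\nu(\tau)}{\ve\tau^3}-g_\pm\right|=0 .
\]
In these terms the two conjectures say that $\ve>0$ forces spontaneous stochasticity, and that it forces $g_->g_+$. We show that neither implication holds.

\begin{thm}\label{main}
Let $\eta>0$. For each of (i) and (ii) below there is a family $u^\nu$, $0<\nu\le\nu_0$, of smooth solutions of \eqref{NS} on $\T^3\times[0,1]$ with a common initial datum, with $|u^\nu|\le3$ and $\|f^\nu(t)\|_2\le\eta$, such that as $\nu\to0$
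\be\label{conv}
u^\nu\to u\ \text{ in }L^r(\T^3\times[0,1]),\qquad f^\nu\to f\ \text{ in }C([0,1];L^r(\T^3))\qquad\text{for all }r<\infty,
\ee
and $\nu|\nabla u^\nu|^2$ converges weakly to the measure $\mathcal E\,\delta(t-\frac12)$, with a constant $\mathcal E>0$.
\begin{enumerate}[label=(\roman*)]
\item (No spontaneous stochasticity.) $X_{t'}$ is determined by $X_t$ for all $t,t'\in[0,1]$. In particular $D^\nu_\pm(\tau)\to0$ for every $\tau$.
\item (Reversed asymmetry.) $X_{t'}$ is determined by $X_t$ whenever $t'\le t$, so that $D^\nu_-(\tau)\to0$ for every $\tau$. Forward in time, Richardson's law holds with a constant $g_+>0$ for every weight with $\varphi(\frac12)>0$.
\end{enumerate}
In both cases, for every $c_0\in L^2(\T^3)$ the solution of $\partial_tc+u^\nu\cdot\nabla c=\kappa\Delta c$, $c(0)=c_0$, satisfies $\kappa\int_0^1\|\nabla c\|_2^2\,\rmd t\to0$ as $\nu,\kappa\to0$ in any manner.
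\end{thm}

By \eqref{conv} the work of the force converges, so no energy is injected at vanishing scales. The forces may be replaced by their solenoidal parts, which changes only the pressure. By \cite{DR00} the limit $u$ is a weak Euler solution with energy defect $\mathcal E\,\delta(t-\frac12)\ge0$, so the cascade is direct. Both families satisfy the hypotheses of \cite[Theorem 1(ii)]{D19}. In case (ii), therefore, one and the same flow separates pairs faster backward at short times and only forward in the Richardson regime.

The theorem shows that the conjectures do not follow from the equations and the zeroth law. It does not decide what happens in unforced or in statistically isotropic turbulence. As in \cite{BDL23}, the forces are designed for the purpose and depend on $\nu$, and the dissipation takes place at one instant. The $\tau^3$ law in (ii) is accordingly a law for the time average. Our forces converge in a weaker norm than those of \cite{BDL23}, and we claim no H\"older bound on $u^\nu$ that is uniform in $\nu$.

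Our second result shows that any such example must rely on the pressure.

\begin{thm}\label{free}
Let $u^\nu$ be smooth solutions of \eqref{NS} on $\T^3\times[0,1]$ with $\nu\int_0^1\|\nabla u^\nu\|_2^2\,\rmd t$ bounded. Let $\pi$ be an orthogonal projection of $\mathbb R^3$ for which the functions $t\mapsto\|\pi(f^\nu-\nabla p^\nu)(t)\|_2$ are uniformly integrable. Define $D^\nu_\pm$ and $\ve$ by \eqref{Ddef}, with the increments of $X$ and the velocity $u^\nu$ replaced by their images under $\pi$. Suppose that $\ve$ exists and is positive.
\begin{enumerate}[label=(\roman*)]
\item Backward in time, Richardson's law holds with $g_-=4/3$.
\item Forward in time, $\bar g_+:=\limsup_{\tau\to0}\limsup_{\nu\to0}D^\nu_+(\tau)/(\ve\tau^3)\le4/3$.
\item Suppose also that the H\"older seminorms $[u^\nu(t)]_{\alpha}$ and $[\pi u^\nu(t)]_\beta$ are at most $K$ for all $t$ and $\nu$, where $\alpha,\beta>0$ and $\alpha+2\beta=1$. Then $\bar g_+\le4/3-c\,\ve^2/K^6$ with an absolute constant $c>0$.
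\end{enumerate}
\end{thm}

The integrability hypothesis holds for the third component of every $x_3$-independent family whose forces converge in $L^1_tL^2_x$. The term $\frac43\ve\tau^3$ is due to Benveniste and Drivas \cite{BD14}, who derived it together with a pressure remainder which they found numerically to be small. Part (i) only adds a condition under which this remainder is negligible. The new point is the comparison with forward dispersion in (ii) and (iii). Part (iii) includes the Kolmogorov scaling $\alpha=\beta=1/3$, but we know of no family for which its hypothesis has been verified.

Theorem \ref{main} rests on a way of reversing the velocities of particles while leaving them where they are. Write points of $\T^3$ as $(x,y,z)$. A \emph{parallel flow} $\theta(y,z)e_1$ is a steady Euler solution for every \emph{profile} $\theta$. By a \emph{process} we mean a smooth pair $(u,p)$ on a compact time interval, with $\nabla\cdot u=0$ and $|u|\le3$, such that near each end of the interval $p=0$ and $u$ is a steady parallel flow. Its \emph{force} is $\partial_tu+u\cdot\nabla u+\nabla p$. The process \emph{joins $\theta$ to $\theta'$ with error $\eta$ in $L^r$} if the force has $L^r$ norm at most $\eta$ at all times, and the initial and final profiles are within $\eta$ of $\theta$ and $\theta'$ in $L^r$. Let $\sigma$ be the square wave of period one which equals $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$.

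\begin{lemma}[Velocity Reversal]\label{flip}
Let $2\le r<\infty$ and $T,\eta\in(0,1]$, and let $\varsigma_0,\varsigma_1:\T\to\{\pm1\}$ have finitely many jumps. For every sufficiently large integer $\lambda$ there is a process of duration at most $T$ which joins $\varsigma_0(y)\sigma(\lambda z)$ to $\varsigma_1(y)\sigma(\lambda z)$ with error $\eta$ in $L^r$, and in which all particles outside a set of measure $\eta$ have the same value of $\sigma(\lambda z)$ at the beginning and at the end.
\end{lemma}

The idea of transforming parallel flows into one another by small forces is Shnirelman's \cite{S99}. We do not use his theorem, since we must also follow the particles. The use of alternating shears to reach small scales goes back, in this subject, to \cite{DEIJ22}.

Section \ref{sec:frame} describes how energy can be moved between scales with and without moving mass (\S\ref{sec:par}), and collects the facts about tracers that we need (\S\ref{sec:tr}). All proofs are in Section \ref{sec:proofs}.

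\section{Transfer of Energy and Transport of Mass}\label{sec:frame}

Below $\xi=(y,z)$, and $C$ denotes absolute constants. The roles of $y$ and $z$ may be interchanged throughout. We write $\gamma$ for a smooth function on $[0,T]$ which equals $0$ near $0$ and $1$ near $T$, is monotone, and is a rescaling of one fixed function.

\subsection{Cascades of Parallel Flows}\label{sec:par}

Two smooth profiles are connected by the \emph{splice} $u=((1-\gamma)\theta+\gamma\theta')e_1$. Its force has $L^r$ norm at most $C\|\theta-\theta'\|_r/T$, and it moves particles only in the $x$ direction.

Next let $v(\xi,t)$ be a smooth planar divergence-free field which vanishes near the ends of the time interval, and let $\vartheta$ be transported by $v$. Then $u=(\vartheta,v)$, $p=0$ has force $(0,\partial_tv+v\cdot\nabla v)$, whatever the profile. Each particle keeps its $x$-velocity. We use three such flows.

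\smallskip\noindent\emph{Shear by $g$.} Here $v=(\gamma'(t)g(z),0)$. The profile $\theta$ becomes $\theta(y-g(z),z)$. The force is at most $C\|g\|_\infty/T^2$ and $|v|\le C\|g\|_\infty/T$, however rapidly $g$ oscillates.

\smallskip\noindent\emph{Stirring.} Every measure-preserving bijection $S$ of the open unit square is a limit in measure of time-one maps of smooth, compactly supported, divergence-free fields $w(\xi,t)$; see \cite{BG03}.\footnote{Briefly, $S$ is a limit of permutations of dyadic squares, and these are products of transpositions of neighboring squares. A transposition is a half-turn of a rectangle followed by half-turns of its two squares. To approximate a half-turn, exhaust the rectangle by nested, centrally symmetric, smooth convex curves. Take the enclosed area as stream function, so that all orbits have the same period, and cut off near the center and the boundary.} Divide $\T^2$ into \emph{cells} of side $1/\lambda$, and put $v=(\lambda T)^{-1}w(\lambda\xi,t/T)$ in any chosen cells and $v=0$ in the others. For fixed $w$ and $T$, both $v$ and the force are $O(1/\lambda)$.

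\smallskip\noindent\emph{Refinement.} Let $N\ge\lambda$ be integers and $(Y,Z)=(\lambda y,Nz)\bmod1$. Let $\zeta$ be smooth and $1$-periodic, with $|\zeta|\le1$ and $\zeta(a)=a$ for $0\le a\le1-\epsilon$. Perform the shear $Y\mapsto Y-\zeta(Z)$ and then the shear $Z\mapsto Z+\zeta(Y)$, each in time $T/2$. Off a set of measure $2\epsilon$,
\be\label{phase}
\text{the final value of $Z$ equals the initial value of $Y$.}
\ee
So any profile $W(Y)$ becomes $W(Z)$ off such a set, and the reversed planar flow takes $W(Z)$ back to $W(Y)$. The force is at most $C/(\lambda T^2)$ and $|v|\le C/(\lambda T)$. In the variables $(Y,Z)$ the planar flow does not depend on $\lambda$ or $N$.

\smallskip
We shall also apply these flows to piecewise smooth $\theta$ and $g$. It is then understood that these are replaced by smooth functions, with no larger supremum, which agree with them off a small set. This does not affect the bounds on the force. Hence the resulting errors in the end profiles, and the measure of the misplaced particles, can be made arbitrarily small after all other parameters are fixed.

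Repeated refinement carries energy to arbitrarily small scales. It does so by interleaving fluid from distant places, and this is the source of backward spontaneous stochasticity. Lemma \ref{flip} allows us to hand the energy to a fine profile and then send the fluid back where it came from.

\begin{prop}\label{step}
Let $2\le r<\infty$ and $T\in(0,1]$, let $\lambda\ge C/T$ be an integer, and let $\theta_0$ be a smooth profile with $|\theta_0|\le1$. For all large integers $\lambda'$ there is a process of duration $T$ which starts from $\theta_0$ and ends with a profile $\theta_1$, $|\theta_1|\le1$, such that as $\lambda'\to\infty$:
\begin{enumerate}[label=(\alph*)]
\item the force has $L^r$ norm at most $C\|\theta_0-\sigma(\lambda y)\|_r/T+C/(\lambda T^2)+o(1)$ at all times;
\item $\|\theta_1-\sigma(\lambda'z)\|_r\to0$;
\item the time-$T$ flow maps converge in measure to $(x,\xi)\mapsto(x+d(\xi),\xi)$, for some bounded measurable function $d$.
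\end{enumerate}
\end{prop}

The essential point is (c). The new wavelength can be made arbitrarily small while the flow map stays in a compact set. Later steps can therefore be confined to scales which this map does not amplify.

\subsection{Tracers}\label{sec:tr}

For a Borel map $G:\T^3\to\T^3$ put
\[
\omega(G,\rho):=\sup\E\dist\big(G(P),G(P')\big),
\]
where the supremum is over pairs of uniformly distributed random points with $\E\dist(P,P')\le\rho$. Write $\|G-G'\|_1$ for $\int\dist(G,G')$. Then $|\omega(G,\rho)-\omega(G',\rho)|\le2\|G-G'\|_1$, and by Lusin's theorem $\omega(G,\rho)\to0$ as $\rho\to0$. One consequence is that if measure-preserving bijections converge in measure to another such bijection, then so do their inverses.

\begin{prop}\label{calc}
Suppose that $|u^\nu|\le3$.
\begin{enumerate}[label=(\alph*)]
\item The relation ``is determined by'' is transitive.
\item If for each $\delta>0$ there is a map $G_\delta$ with $\limsup_{\nu,\kappa\to0}\E\dist(X_{t'},G_\delta(X_t))\le\delta$, then $X_{t'}$ is determined by $X_t$.
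\item If $X_{t''}$ is determined by $X_t$ for every $t''$ between $t$ and $t'$, then $\E\Var(X_{t'}-X_t\,|\,X_t)\to0$.
\end{enumerate}
\end{prop}

Finally let $\kappa=\nu$, and put $\theta=\pi u^\nu$ and $F=\pi(f^\nu-\nabla p^\nu)$ for a projection $\pi$. Since $u^\nu$ is divergence-free, the time-reversed tracer is the diffusion with generator $-u^\nu\cdot\nabla+\nu\Delta$. It\^o's formula for this diffusion and \eqref{NS} give, for $t'<t$,
\be\label{mart}
\theta(X_{t'},t')-\theta(X_t,t)=M(t',t)-\int_{t'}^tF(X_\rho,\rho)\,\rmd\rho,
\qquad
\E|M(t',t)|^2=2\nu\int_{t'}^t\|\nabla\theta\|_2^2\,\rmd\rho .
\ee
Here $M$ is additive over adjacent intervals, and $M(t',t)$ has mean zero given $(X_\rho)_{\rho\ge t}$. In particular its values on disjoint intervals are orthogonal.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $s\in(0,\infty]$. Let $W_s=e^{s\partial^2}\sigma$ be the square wave after diffusion for time $s$, with $W_\infty=0$. The choice $s=\infty$ will give (i), and any finite $s$ will give (ii). We may assume that $\eta$ is small, and it suffices to bound the forces by $C\eta$. Put $t_*=\frac12$ and $\eta_q=2^{-q}\eta$. Let $\xi_q=y$ for even $q$ and $\xi_q=z$ for odd $q$.

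\smallskip\noindent\emph{Step 1: the inviscid flow.}
We choose durations $T_q$, increasing integers $\lambda_q$ and smooth profiles $\theta_q$, $|\theta_q|\le1$, with
\be\label{ind}
\|\theta_q-\sigma(\lambda_q\xi_q)\|_{q+2}\le\eta_qT_q,\qquad\lambda_q\ge\Lambda_q\ge\frac1{\eta_qT_q^2}.
\ee
The number $\Lambda_q$ depends only on $q,T_q,\eta,s$ and is specified in Step 2. Begin with $T_0=\frac15$ and any admissible $\lambda_0$ and $\theta_0$.

Suppose that processes leading from $\theta_0$ to $\theta_q$ have been chosen. Let $\Psi_q$ be the inverse of their combined flow map, with $\Psi_0$ the identity. Apply Proposition \ref{step} to $T_q,\lambda_q,\theta_q$ with $r=q+2$. By (c), the resulting map $\Psi_{q+1}$ converges in $L^1$ to some $\bar\Psi$ as $\lambda'\to\infty$. First choose $T_{q+1}\le T_q/2$ so that $\omega(\bar\Psi,7T_{q+1})\le2^{-q}$. Then choose $\lambda_{q+1}=\lambda'$ so large that the force of the process is at most $C\eta_q$ in $L^{q+2}$, that its final profile $\theta_{q+1}$ satisfies \eqref{ind} at level $q+1$, and that $\|\Psi_{q+1}-\bar\Psi\|_1\le2^{-q}$. For \eqref{ind} we use that the convergence in (b) holds with every finite exponent, the profiles being bounded. We obtain
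\be\label{mod}
\omega(\Psi_{q+1},7T_{q+1})\le3\cdot2^{-q}.
\ee

Put $t_q=t_*-\sum_{j\ge q}T_j$ and $t_q'=t_*+\sum_{j\ge q}T_j$. On $[t_q,t_{q+1}]$ let $(u,p)$ be the process just chosen. If $s=\infty$, let $u=0$ for $t>t_*$. If $s<\infty$, define $u$ on $[t'_{q+1},t'_q]$ as follows. Start from $W_s(\lambda_{q+1}\xi_{q+1})$, run a reversed refinement for time $T_q/2$, and splice to $W_s(\lambda_q\xi_q)$ in the remaining time. If $\epsilon$ is small enough, the force is at most $C\eta_q$ in $L^{q+2}$ and the planar speed is at most $C\eta_q$. Extend $u$ as a steady flow to $[0,t_0]$ and $[t_0',1]$.

The field $u$ is smooth for $t\ne t_*$. Its force $f$, set equal to zero at $t_*$, belongs to $C([0,1];L^r)$ for all $r<\infty$.

\smallskip\noindent\emph{Step 2: the viscous solutions.}
Fix $n$, say even, and write $T=T_n$ and $\lambda=\lambda_n$. For small $\nu$ we shall replace $u$ on $[t_n,t_n']$ by a flow which visits the viscous scale. Norms in this step are those of $L^{n+2}$.

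Let $s_n=s$ if $s<\infty$. Otherwise choose $s_n$ so that $\|W_{s_n}\|\le\eta_nT$. Choose the function $\zeta$ of the refinement with $(2\epsilon)^{1/(n+2)}\le\eta_nT$. Then choose a duration $T'\le T/8$ for the refinement which is so short that adding diffusivities of size at most $8s_n/T$ in the variables $Y$ and $Z$ has the following small effect, on the refinement and on its reverse. It changes the trajectories by at most $\eta_n$ on average, and it changes the evolution of the data $\sigma(Y)$ and $W_{s_n}(Z)$ by at most $\eta_nT$. This is possible because, after rescaling time by $T'$, the flow is a fixed smooth one and the diffusivities are $O(T')$. None of these choices involves $\lambda$ or $\nu$.

For small $\nu$ put $N=\lceil(2s_n/(\nu T))^{1/2}\rceil\ge\lambda$, so that $2s_n/T\le\nu N^2\le8s_n/T$. Let $(Y,Z)=(\lambda y,Nz)$ and
\[
t_a=t_n+T/4+T',\qquad t_b=t_a+s_n/(\nu N^2),
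\]
so that $t_b+T'\le t_n+T\le t_n'-T$. Let $v$ be the refinement on $[t_a-T',t_a]$, its reverse on $[t_b,t_b+T']$, and zero at other times. Then $v\cdot\nabla v=0$ and
\[
|v|+|\partial_tv-\nu\Delta v|+\nu|\nabla v|^2\le C_n/\lambda ,
\]
where $C_n$ depends only on $\zeta,T',s_n,T$. We fix $\Lambda_n$ in \eqref{ind} so large that $C_n/\lambda\le\eta_n$.

Let $\vartheta$ solve $\partial_t\vartheta+v\cdot\nabla\vartheta=\nu\Delta\vartheta$ with $\vartheta(t_n)=\theta_n$. This evolution is a contraction in $L^{n+2}$, and $\nu\Delta=\nu\lambda^2\partial_Y^2+\nu N^2\partial_Z^2$. So by \eqref{phase} and \eqref{ind}, for $\nu$ small enough and up to errors of norm $C\eta_nT$,
\be\label{bridge}
\begin{gathered}
\vartheta\approx\sigma(Y)\ \text{ on }[t_n,t_n+T/4],\qquad\vartheta(t_a)\approx\sigma(Z),\\
\vartheta(t_b)\approx W_{s}(Z),\qquad\vartheta\approx W_s(Y)\ \text{ on }[t_n+T,t_n'].
\end{gathered}
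\ee
Take smooth cutoffs $0\le\gamma_\pm\le1$ with $|\gamma_\pm'|\le C/T$, such that $\gamma_-=1$ near $t_n$ and $\gamma_-=0$ after $t_n+T/4$, while $\gamma_+=0$ before $t_n+T$ and $\gamma_+=1$ near $t_n'$. On $[t_n,t_n']$ define
\[
u^\nu=(\theta,v),\qquad p^\nu=0,\qquad\theta=\gamma_-\theta_n+(1-\gamma_--\gamma_+)\vartheta+\gamma_+W_s(Y).
\]
At all other times put $(u^\nu,p^\nu)=(u,p)$. This gives a smooth solution of \eqref{NS}. Outside $[t_n,t_n']$ its force is $f-\nu\Delta u$. Inside, the planar part of the force is $\partial_tv-\nu\Delta v$, and its first component is
\[
\gamma_-'(\theta_n-\vartheta)+\gamma_+'\big(W_s(Y)-\vartheta\big)-\nu\gamma_-\Delta\theta_n-\nu\gamma_+\Delta W_s(Y).
\]
By \eqref{bridge}, $\|f^\nu(t)\|\le C\eta_n$ on $[t_n,t_n']$ once $\nu$ is small.

Choose $\nu_n\downarrow0$ so that all this holds for $\nu\le\nu_n$, together with two further conditions. First, $\nu(|\Delta u|+|\nabla u|^2)\le\eta_n$ outside $(t_n,t_n')$. Second, for $\kappa=\nu$ and all $t\le t_n$,
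\be\label{gron}
\lambda_n\,\E\dist\big(X_{t_n+T/4},\Phi_{t,t_n}(X_t)+\tilde de_1\big)\le\eta_n ,
\ee
where $\Phi_{t,t_n}$ is the flow map of $u$ and $\tilde d$ is the displacement of the tracer in $x$ during $[t_n,t_n+T/4]$. The second condition can be met by Gronwall's inequality, since $u$ is smooth on $[0,t_n]$ and $v=0$ on $[t_n,t_n+T/4]$. For $\nu\in(\nu_{n+1},\nu_n]$ we use the solution built at level $n$. Then $n\to\infty$ as $\nu\to0$, and \eqref{conv} follows.

\smallskip\noindent\emph{Step 3: the dissipation.}
The dissipation outside $[t_n,t_n']$ and the dissipation of $v$ tend to zero. By \eqref{bridge}, the energy of $\theta$ is $\frac12+o(1)$ at the times $t_n$ and $t_a$, and it is $\frac12\|W_s\|_2^2+o(1)$ at the times $t_b$ and $t_n'$. The work of the force on $[t_n,t_n']$ is $o(1)$. By the energy balance, the dissipation outside $[t_a,t_b]$ therefore tends to zero, and the dissipation inside tends to
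\[
\mathcal E=\tfrac12\big(1-\|W_s\|_2^2\big)>0 .
\]
On $[t_a,t_b]$ the profile differs from $e^{\nu(t-t_a)\Delta}\sigma(Nz)$ by a solution of the heat equation with data $o(1)$ in $L^2$, whose total dissipation is $o(1)$. As $N\to\infty$, the limiting measure is uniform in space.

\smallskip\noindent\emph{Step 4: determinism.}
Let $\nu,\kappa\to0$ in any manner. If $t$ and $t'$ lie strictly on the same side of $t_*$, then $u^\nu=u$ between them for small $\nu$. As $u$ is smooth there, $X_t$ and $X_{t'}$ determine each other. For all $t$ and $t'$ we also have
\be\label{lip}
\E\dist(X_t,X_{t'})\le3|t-t'|+o(1).
\ee
Let $t\ne t_*$, and let $t'$ approach $t_*$ from the side of $t$. Then \eqref{lip} and Proposition \ref{calc}(b) show that $X_{t_*}$ is determined by $X_t$.

Conversely, $\E\dist(X_{t_0},\Psi_{q+1}(X_{t_{q+1}}))\to0$ for each $q$. Since $t_*-t_{q+1}\le2T_{q+1}$, the bounds \eqref{lip} and \eqref{mod} give
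\[
\limsup\E\dist\big(X_{t_0},\Psi_{q+1}(X_{t_*})\big)\le\omega(\Psi_{q+1},7T_{q+1})\le3\cdot2^{-q}.
\]
So $X_{t_0}$ is determined by $X_{t_*}$. By transitivity, $X_{t'}$ is determined by $X_t$ whenever $t'\le t$, and also whenever $t\le t'\le t_*$. If $s=\infty$, then $u^\nu=0$ after time $t_n'$, so $X_{t'}$ is determined by $X_{t_*}$ for $t'>t_*$ as well. Together with Proposition \ref{calc}(c), this proves (i) and the backward statements in (ii).

For the scalar we have $c(X_1,1)=\E[c_0(X_0)|X_1]$, which gives the fluctuation-dissipation relation of \cite{DE17}. If $G$ is the map in \eqref{det} for $t=1$ and $t'=0$, then
\[
2\kappa\int_0^1\|\nabla c\|_2^2\,\rmd t=\E\Var\big(c_0(X_0)\,\big|\,X_1\big)\le\E\big|c_0(X_0)-c_0(G(X_1))\big|^2 .
\]
The right side tends to zero for continuous $c_0$. It then does so for all $c_0\in L^2$, because $X_0$ and $G(X_1)$ are uniformly distributed.

\smallskip\noindent\emph{Step 5: forward dispersion.}
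Let $s<\infty$ and $\kappa=\nu$. By Step 4 and Proposition \ref{calc}(c), only the release times with $t<t_*<t+\tau$ contribute to $D_+^\nu(\tau)$ in the limit, and for these the increment $X_{t_*}-X_t$ has vanishing conditional variance. Let $V=\theta(X_{t_b},t_b)$.

After time $t_b$ the pressure is zero, the force is bounded in $L^2$, and the total dissipation tends to zero. By \eqref{mart}, the $x$-velocity of the tracer at any time in $[t_b,t_*+\tau]$ differs from $V$ by $O(\tau)+o(1)$ in mean square. The planar speed on this interval is uniformly small as $\nu\to0$ and then $\tau\to0$. Hence, in mean square and uniformly in $t$,
\be\label{ballistic}
X_{t+\tau}-X_{t_*}=(t+\tau-t_*)\,Ve_1+o(\tau)
\ee
in the same iterated limit.

It remains to find the conditional variance of $V$. Write $Y_t$ and $Z_t$ for the coordinates $Y$ and $Z$ of the tracer. By \eqref{bridge}, $V=W_s(Z_{t_b})+o(1)$ in mean square, so $\E V^2\to\|W_s\|_2^2$. On $[t_a,t_b]$ the coordinate $Z$ performs a Brownian motion, and so $\E[W_s(Z_{t_b})|X_{t_a}]=W_{2s}(Z_{t_a})$. By \eqref{phase} and the choice of $T'$, $Z_{t_a}-Y_{t_n+T/4}\to0$ in probability. By \eqref{gron}, $Y_{t_n+T/4}$ differs from a function of $X_t$ by a quantity tending to zero in probability. The Markov property now gives $\E[V|X_t]=W_{2s}(Z_{t_a})+o(1)$ in mean square. Therefore
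\[
\E\Var(V|X_t)\to\Sigma^2:=\|W_s\|_2^2-\|W_{2s}\|_2^2>0 .
\]
Inserting \eqref{ballistic} into \eqref{Ddef} and integrating in $t$, we find $D^\nu_+(\tau)=\frac23\Sigma^2\varphi(t_*)\tau^3+o(\tau^3)$. Since $\ve=\mathcal E\varphi(t_*)$, Richardson's law holds with
\[
g_+=\frac43\,\frac{\|W_s\|_2^2-\|W_{2s}\|_2^2}{1-\|W_s\|_2^2}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
We use the notation of \eqref{mart}. For families $A=(A_t)$ of random vectors put $\langle A,A'\rangle_\varphi=\int\varphi(t)\,\E[A_t\cdot A_t']\,\rmd t$, and let $\|\cdot\|_\varphi$ be the associated norm. The symbol $o(\cdot)$ refers to the limit $\nu\to0$ followed by $\tau\to0$.

Let $I_t=\int_{t-\tau}^{t+\tau}\|F\|_2\,\rmd\rho$. By uniform integrability,
\[
\int\varphi I_t^2\,\rmd t\le2\tau\|\varphi\|_\infty\|F\|_{L^1_tL^2_x}\sup_tI_t=o(\tau).
\]
So over times of length at most $\tau$, the integral of $F$ in \eqref{mart} has norm $o(\tau^{1/2})$. The noise in \eqref{tracer} disappears as $\nu\to0$. Integrating \eqref{mart}, we obtain, in the norm $\|\cdot\|_\varphi$,
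\[
\pi(X_{t\pm\tau}-X_t)=\pm\tau\,\theta(X_t,t)-\mathcal M_\pm+o(\tau^{3/2}),
\]
where $\mathcal M_+=\int_0^\tau M(t,t+\rho)\,\rmd\rho$ and $\mathcal M_-=\int_0^\tau M(t-\rho,t)\,\rmd\rho$. Orthogonality of the increments of $M$ gives
\[
\E|\mathcal M_\pm|^2=2\nu\int_0^\tau(\tau-\rho)^2\,\|\nabla\theta(t\pm\rho)\|_2^2\,\rmd\rho .
\]
Since $\varphi$ is uniformly continuous, $\|\mathcal M_\pm\|_\varphi^2=\frac23\ve\tau^3+o(\tau^3)$ for both signs. Hence
\be\label{asym}
D^\nu_\pm(\tau)=\tfrac43\,\ve\tau^3-2\big\|\E[\mathcal M_\pm|X_t]\big\|_\varphi^2+o(\tau^3).
\ee
As $\E[\mathcal M_-|X_t]=0$, this proves (i) and (ii).

For (iii), let $\bar\theta$ be the mollification of $\theta$ at scale $\ell$, and put $\theta'=\theta-\bar\theta$, so that $|\theta'|\le K\ell^\beta$. The commutator $u^\nu\cdot\nabla\bar\theta-\overline{u^\nu\cdot\nabla\theta}$ is bounded by $CK^2\ell^{\alpha+\beta-1}=CK^2\ell^{-\beta}$. Apply It\^o's formula to $\bar\theta$, for which the terms containing $\nu$ vanish in the limit. For $0\le\rho\le\tau$ this gives
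\[
\big\|\bar\theta(X_{t+\rho},t+\rho)-\bar\theta(X_t,t)\big\|_\varphi\le CK^2\ell^{-\beta}\tau+o(\tau^{1/2}).
\]
Write $M_\rho=M(t,t+\rho)$, so that $\|M_\rho\|_\varphi^2=2\ve\rho+o(\tau)$. Since $M_\rho$ is orthogonal to $\theta'(X_{t+\rho},t+\rho)$, the identity \eqref{mart} yields
\begin{align*}
\langle\theta'(X_t,t),M_\rho\rangle_\varphi
&=\langle\theta'(X_t,t)-\theta'(X_{t+\rho},t+\rho),M_\rho\rangle_\varphi\\
&\ge2\ve\rho-C_1K^2\ell^{-\beta}\ve^{1/2}\tau^{3/2}-o(\tau).
\end{align*}
Choose $\ell^\beta=2C_1K^2(\tau/\ve)^{1/2}$ and integrate in $\rho$. Then
\[
\tfrac12\ve\tau^2-o(\tau^2)\le\langle\theta'(X_t,t),\mathcal M_+\rangle_\varphi\le K\ell^\beta\,\big\|\E[\mathcal M_+|X_t]\big\|_\varphi .
\]
Thus $\|\E[\mathcal M_+|X_t]\|^2_\varphi\ge c\,\ve^3K^{-6}\tau^3-o(\tau^3)$, and (iii) follows from \eqref{asym}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flip}]
Divide $\T^2$ into cells of side $1/\lambda$, with coordinates $(Y,Z)=(\lambda y,\lambda z)\bmod1$. After a change on a set of measure $O(1/\lambda)$, we may assume that $\varsigma_0$ and $\varsigma_1$ are constant on each cell. Call a cell \emph{active} if $\varsigma_1=-\varsigma_0$ on it. We shall set aside a thin strip of fluid to act as a mirror, and pass the remaining fluid through it in small batches.

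Fix $\mu\in(0,\frac14)$ and $\delta\in(0,\frac1{20})$. Let $D$ be the union of the strips $\{0<Z<\mu\}$. Take $\chi\in C_c^\infty(0,\mu)$ with $0\le\chi\le1$ and $\chi=1$ on an interval $I$ of length $\mu/2$. Define
\[
\Theta=2\chi(Z)\cos2\pi Y,\qquad B_\pm=\{Z\in I,\ |\Theta\mp1|<\delta\}.
\]
The sets $B_\pm$ fill the same fraction $b$ of each cell, and $\mu\delta/C\le b\le C\mu\delta$.

\smallskip\noindent\emph{Step 1: the mirror.}
Let $1/L$ be an integer, and let $\theta$ be a piecewise smooth profile with $|\theta|\le2$ and $\theta=\Theta$ on $D$. We claim that for large $\lambda$ there is a process of duration $5L$ with the following properties. It joins $\theta$ to itself with error $C/(\lambda L^2)+o(1)$. It moves particles outside $D$ only in the $x$ direction. Apart from a set of measure $C\delta b+o(1)$, it takes the particles in $B_\pm$ to $B_\mp$, in the same cell or an adjacent one. Here $o(1)$ can be made arbitrarily small with $\lambda,\mu,\delta,L$ fixed.

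The process consists of three parts and two splices, each of duration $L$. The first part is the shear by $g=-\lambda^{-1}\{NZ\}\mathbf 1_D$, where $\{\cdot\}$ is the fractional part and $N$ is a large integer. It turns $\Theta$ into $2\chi\cos\phi$, where $\phi=2\pi(Y+NZ)$, and it takes $B_\pm$ to the sets $\{Z\in I,\ |2\cos\phi\mp1|<\delta\}$. The third part is the shear by $-g$.

For the second part, let $a_0$ be a smooth even function with $a_0(0)=0$, $a_0'>0$ on $(0,1)$ and $a_0=1$ on $[1,\infty)$. For $\ell\ll\delta L$ put $a(x)=a_0(\dist(x,L\mathbb Z)/\ell)$. Let $0\le\Gamma(t)\le1$ be smooth, vanish near $0$ and $L$, and equal one on $[\delta L,L-\delta L]$. With $h=(2\pi N\lambda)^{-1}$, so that $\partial_z\phi=1/h$, define
\[
A=1-\Gamma(1-a),\qquad\psi=2h\chi A\sin\phi,\qquad w=(\partial_z\psi,0,-\partial_x\psi),\qquad p=2\chi^2(1-A^2).
\]
The velocity is $w$ plus a steady parallel flow which vanishes on $D$ and approximates $\theta e_1$ outside $D$. These two fields do not interact. As $h\to0$ with the other parameters fixed,
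\[
w_1=2\chi A\cos\phi+O(h),\qquad w_3=-2h\chi\,\partial_xA\sin\phi,
\]
and therefore
\[
w\cdot\nabla w=4\chi^2A\,\partial_xA\,(\cos^2\phi+\sin^2\phi)\,e_1+O(h)=-(\partial_xp)\,e_1+O(h).
\]
The force is thus
\[
2\chi\,\partial_tA\cos\phi\;e_1+2(1-A^2)\,\partial_z(\chi^2)\,e_3+O(h).
\]
The first two terms are bounded independently of $\ell$ and $h$, and they are supported where $\dist(x,L\mathbb Z)\le\ell$. Taking first $\ell$ and then $h$ small makes the force $o(1)$ in $L^r$, uniformly in time. The end profiles equal $2\chi\cos\phi+O(h)$ on $D$.

Now consider the particles. The coordinate $y$ is constant. Apart from a set of measure $O(1/N)$, every particle with $Z\in I$ lies in a lane $\{j\pi<\phi<(j+1)\pi\}$ on which $\chi=1$. Such a lane is invariant, and in it
\[
\dot x=2A\cos\phi,\qquad\dot\phi=-2\,\partial_xA\,\sin\phi .
\]
Take a particle with initial speed $c=|2\cos\phi_0|\in(1-\delta,1+\delta)$. Away from the zones $\dist(x,L\mathbb Z)<\ell$ it moves with constant speed $c$ and constant $\phi$. While $\Gamma=1$, the quantity $a(x)\sin\phi$ is conserved. Since $|\sin\phi_0|$ lies in a fixed compact subset of $(0,1)$, a particle which enters a zone turns around at the point where $a(x)=|\sin\phi_0|$, at which $a'\ne0$. It leaves on the side from which it came, with $\cos\phi=-\cos\phi_0$. In the variables $x/\ell$ and $t/\ell$ this motion does not depend on $\ell$, so it takes a time at most $C\ell$.

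Suppose that the particle starts at distance at least $5\delta L$ from $L\mathbb Z$. It reaches its first zone at a time between $\delta L$ and $(1-4\delta)L$, and it leaves this zone while $\Gamma$ is still equal to one. In the remaining time it travels at most $(1-4\delta)L+\ell$, so it does not reach the next zone. It is therefore reflected exactly once. The other particles of speed in $(1-\delta,1+\delta)$ in these lanes have measure at most $C\delta b$. Finally, the two shears together change $y$ by less than $1/\lambda$. This proves the claim.

\smallskip\noindent\emph{Step 2: the batches.}
Let $k=\lfloor(\frac12-\mu)/b\rfloor$. In each active cell choose disjoint rectangles $R_j^\pm$, $1\le j\le k$, outside $D$, each filling a fraction $b$ of the cell, such that $\varsigma_0\sigma(\lambda z)=\pm1$ on $R_j^\pm$. Make the same choice in all cells with the same value of $\varsigma_0$. Let $\theta^0$ be the profile which equals $\varsigma_0\sigma(\lambda z)$ outside $D$, equals $\pm1$ on $B_\pm$, and equals $\Theta$ on the rest of $D$. Let $\theta^j$ be obtained from $\theta^0$ by changing the sign on $R_1^\pm,\dots,R_j^\pm$. Then $\theta^0$ and $\theta^k$ are within $C\mu^{1/r}$ of $\varsigma_0\sigma(\lambda z)$ and $\varsigma_1\sigma(\lambda z)$ in $L^r$.

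Put $1/L=\lceil10k/T\rceil$. The $j$th round consists of three operations.
\begin{enumerate}
\item In each active cell, stir by a measure-preserving bijection which exchanges $R_j^+$ with $B_+$ and $R_j^-$ with $B_-$, and is the identity elsewhere. This leaves $\theta^{j-1}$ unchanged.
\item Apply Step 1 to the profile which equals $\Theta$ on $D$ and $\theta^{j-1}$ outside $D$. This profile is within $\delta(2b)^{1/r}$ of $\theta^{j-1}$.
\item In each active cell, stir by a measure-preserving bijection which acts as the cycle $B_-\to R_j^+\to B_+\to R_j^-\to B_-$, and is the identity elsewhere. This turns $\theta^{j-1}$ into $\theta^j$.
\end{enumerate}
Each stirring takes time $L$, and consecutive operations are connected by splices of duration $L$. The total duration is at most $10kL\le T$.

In round $j$ the particles of $R_j^\pm$ go to $B_\pm$, then to $B_\mp$, and then to $R_j^\pm$ in the same cell or an adjacent one. Unless the cell is next to a jump of $\varsigma_0$ or $\varsigma_1$, they recover their value of $\sigma(\lambda z)$. All other particles outside $D$ remain in the rectangle, or the leftover part of a half-cell, which they occupy. The exceptions come from the strip $D$, from the cells next to a jump, from Step 1, and from approximating the stirring maps by flows. Since all the flows preserve measure and $kb\le\frac12$, the exceptional particles have total measure at most
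\[
\mu+O(1/\lambda)+C\delta+o(1).
\]
The mismatch in the second operation produces, in the splices, a force of norm at most
\[
C\delta b^{1/r}/L\le C\delta b^{1/r-1}/T\le C\delta^{1/r}\mu^{1/r-1}/T .
\]

We now fix the parameters. Choose $\mu$ and then $\delta$ so that the terms displayed above which involve them, and $C\mu^{1/r}$, are small compared with $\eta$. This fixes $k$ and $L$. Only finitely many stirring maps of the unit square occur. Approximate them by flows so well that the resulting errors in the profiles are small compared with $\eta L$, and the misplaced particles have measure small compared with $\eta/k$. None of this depends on $\lambda$. For all large $\lambda$, the forces and planar speeds of the stirrings and shears are then as small as required. Finally choose $\ell$, $N$ and the smoothing so that the remaining $o(1)$ terms are negligible. All profiles are bounded by $2+o(1)$, and so $|u|\le3$.
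\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Put $g(z)=(1-\sigma(\lambda'z))/(4\lambda)$. Then $\lambda g$ takes the values $0$ and $\frac12$, and the shear by $g$ turns $\sigma(\lambda y)$ into $\sigma(\lambda y)\sigma(\lambda'z)$. Begin with a splice of duration $T/4$ from $\theta_0$ to a smoothing of $\sigma(\lambda y)$. Then perform the following five operations:
\begin{multline*}
\sigma(\lambda y)\ \xrightarrow{\text{shear by }g}\ \sigma(\lambda y)\sigma(\lambda'z)\ \xrightarrow{\text{Lemma \ref{flip}}}\ -\sigma(\lambda'z)\\
\xrightarrow{\text{shear by }-g/2}\ -\sigma(\lambda'z)\ \xrightarrow{\text{Lemma \ref{flip}}}\ \sigma(\lambda'z)\ \xrightarrow{\text{shear by }-g/2}\ \sigma(\lambda'z).
\end{multline*}
Choose $\delta=\delta(\lambda')\to0$ so slowly that both applications of Lemma \ref{flip} are possible with duration at most $\delta$ and error $\delta^2$. Make all smoothing errors at most $\delta^2$, and connect the five operations by splices of duration $\delta$. These splices have forces $O(\delta)$. Divide the remaining time equally among the three shears, so that each lasts $T/4+o(1)$. This gives (a) and (b).

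For (c), follow a particle from $(x,y,z)$, and discard a set of particles of measure $o(1)$. The reversals and the short splices move it by $O(\delta)$. Its value of $\sigma(\lambda'z)$, and hence of $g$, is the same in all three shears. Its displacements in $y$ therefore add up to $g-g/2-g/2+o(1)=o(1)$, and its displacement in $z$ is $o(1)$. In the last two shears its $x$-velocities are $-\sigma(\lambda'z)$ and $\sigma(\lambda'z)$, so these displacements in $x$ cancel. What remains is the displacement in $x$ during the initial splice and the first shear. This converges in measure to a fixed linear combination $d(\xi)$ of $\theta_0(\xi)$ and $\sigma(\lambda y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{calc}]
(a) Let $G$ determine $X_{t'}$ from $X_t$, and let $G'$ determine $X_{t''}$ from $X_{t'}$. The law of $G(X_t)$ does not depend on $\nu$ or $\kappa$ and is a limit of uniform laws, so it is uniform. Hence
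\[
\E\dist\big(X_{t''},G'(G(X_t))\big)\le o(1)+\omega(G',o(1))\to0 .
\]

(b) Since $X_t$ is uniformly distributed, $\|G_\delta-G_{\delta'}\|_1\le\delta+\delta'$. The $L^1$ limit of the maps $G_\delta$ satisfies \eqref{det}.

(c) Divide the interval into pieces of length at most $1/10$. With probability tending to one, the increment over each piece has length less than $2/5$. It is then a continuous function of its endpoints in $\T^3$. So $X_{t'}-X_t$ differs from a bounded function of $X_t$ by a quantity which tends to zero in probability. It also tends to zero in mean square, because the drift is bounded and the noise vanishes.
\end{proof}

\end{document}
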